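\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\RenV}{\mathrm{RenV}}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\BB}{\mathbb B}
\newcommand{\hg}{\widehat g}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cQ}{\mathcal Q}
\DeclareMathOperator{\Rc}{Rc}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\var}{var}

\begin{document}

\title[A lower bound for the renormalized volume]{A Lower Bound for the Renormalized Volume with Arbitrary Conformal Infinity}
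\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a closed Riemannian manifold of dimension $n-1\ge2$. We prove that the renormalized volume, and more generally the volume-renormalized mass, is bounded below on the class of all its asymptotically Poincar\'e--Einstein fillings with scalar curvature at least $-n(n-1)$. There is no restriction on the dimension, the conformal class or the topology of the filling, and no spin assumption. This settles the anti-de Sitter positive action conjecture in the case without an inner boundary. As applications, the renormalized volume converges along every normalized Ricci flow of asymptotically Poincar\'e--Einstein metrics, and the energy of time-symmetric initial data is bounded below for every static conformal boundary.
\end{abstract}

\maketitle

\section{Introduction}

An asymptotically hyperbolic manifold has infinite volume. If the metric satisfies the Einstein equation to high enough order at infinity, this volume has a well-defined finite part. In this paper we ask how small the finite part can be.

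For a metric $g$ on an $n$-manifold $M$, with scalar curvature $R$, put
\[
E=\Rc+(n-1)g,\qquad S=\tr E=R+n(n-1).
\]
A smoothly conformally compact metric is \emph{asymptotically Poincar\'e--Einstein} (APE) if $|E|=O(x^n)$ for a boundary defining function $x$. When $n$ is even, such a metric has a renormalized volume $\RenV(g)$. Bahuaud, Mazzeo and Woolgar \cite{BMW1,BMW2} proved that the normalized Ricci flow $\partial_tg=-2E$ preserves this class, and that
\begin{equation}\label{variation}
\frac{d}{dt}\RenV(g(t))=-\int_M S\,dV.
\end{equation}
The condition $S\ge0$ is also preserved, and under it $\RenV$ decreases. To use this monotonicity for large times one needs a lower bound for $\RenV$ that depends only on the conformal infinity.

The same question arises in Euclidean gravity. When $S=0$, the renormalized volume is a multiple of the renormalized Einstein--Hilbert action. Colafranceschi, Marolf and Wang \cite{CMW} conjectured that this action is bounded below for fixed asymptotically locally anti-de Sitter boundary data. Their conjecture also allows an inner boundary, which we do not consider. For a general conformal infinity there is no Einstein filling to compare with, so we use a reference metric defined only near infinity.

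\begin{Definition}\label{def}
Let $(\Sigma,\gamma)$ be closed, of dimension $n-1\geq 2$. A \emph{reference end} is a metric $\hg=dr^2+e^{2r}h_r$ on $[r_*,\infty)\times\Sigma$ such that $h_r-\gamma$ and all its derivatives are $O(e^{-r})$, and $|E(\hg)|$ is integrable.

A connected manifold $(M,g)$ without boundary is \emph{asymptotic to} $\hg$ if the complement of a compact set is identified with $\{r>r'\}$ for some $r'$, and $k=g-\hg$ and its first two covariant derivatives are $O(e^{-\delta r})$ for some $\delta>(n-1)/2$. Let $M_s$ be the compact region bounded by $\{r=s\}$, and set
\[
\mathfrak m(g)=\liminf_{s\to\infty}\Big[\int_{r=s}(\dv k-d\tr k)(\partial_r)\,dA
+2(n-1)\big(\Vol_gM_s-\Vol_{\hg}\{r\le s\}\big)\Big].
\]
\end{Definition}

This is the volume-renormalized mass of Dahl, Kr\"oncke and McCormick \cite{DKM}. Every $(\Sigma,\gamma)$ has a reference end. For APE metrics in even dimensions, $\mathfrak m(g)$ equals $2(n-1)\RenV(g)$ up to a constant depending on $\gamma$; see Section~\ref{s:cone}. Write $S_-=\max(-S,0)$.

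\begin{Theorem}\label{A}
For every reference end $\hg$ of dimension $n\ge3$ there is a constant $C$ such that every $(M,g)$ asymptotic to $\hg$ satisfies
\[
\mathfrak m(g)\ge -C-2(n-1)\int_M\big(e^{S_-/2(n-1)}-1\big)\,dV.
\]
In particular, for $n$ even, $\RenV$ is bounded below on the set of all APE manifolds with $R\ge-n(n-1)$ and a given conformal infinity.
\end{Theorem}

The constant depends neither on the topology of $M$ nor on how far out the asymptotic region of $g$ begins. Our first application is to the flow.

\begin{Theorem}\label{B}
Let $n\geq4$ be even and let $g(t)$, $0\le t<T$, be the maximal normalized Ricci flow starting from an APE metric. Then $\RenV(g(t))$ has a finite limit as $t\to T$, and $\int_0^T\!\int_M|S|\,dV\,dt<\infty$. If $T=\infty$ and the scalar curvature stays bounded, then
\[
\int_0^\infty\!\!\int_M|E|^2\,dV\,dt<\infty,
\]
and so every smooth pointed limit of the flows $g(t_i+\cdot)$, $t_i\to\infty$, is Einstein.
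\end{Theorem}

The second application is to the energy of asymptotically locally anti-de Sitter spacetimes. The Fefferman--Graham expansion of $(S^1\times\Sigma,d\theta^2+\gamma)$ gives an $(n+1)$-dimensional reference end of the form $\hg+\widehat V^2d\theta^2$. If $k=g-\hg$ and three of its derivatives are $O(e^{-\delta r})$ with $\delta>n/2$, the energy of $(M^n,g)$ is the usual mass integral \cite{CH,Wang}
\[
\mathfrak e(g)=\liminf_{s\to\infty}\int_{r=s}\big(\widehat V(\dv k-d\tr k)+(\tr k)\,d\widehat V-k(\nabla\widehat V,\cdot)\big)(\partial_r)\,dA .
\]

\begin{Theorem}\label{C}
For $n\geq3$ and every $(\Sigma,\gamma)$, the energy $\mathfrak e$ is bounded below on the set of all such $(M,g)$ with $R\ge-n(n-1)$.
\end{Theorem}

Our constants are not sharp. We also do not exclude singularities of the flow, or show that the limits in Theorem~\ref{B} are conformally compact.

We mention the closest earlier work. In dimension three, with round conformal infinity, positivity of the renormalized volume was studied by Brendle and Chodosh \cite{BC} and in \cite{DKM}, and was proved for every topology by McCormick \cite{Mc}. In higher dimensions, \cite{DKM,KY} relate local minimality of $\mathfrak m$ at a Poincar\'e--Einstein metric to its stability. Lower bounds for the energy have been proved for round infinity \cite{CH,Wang}, for flat tori \cite{BHu}, for hyperbolic surfaces \cite{LN}, and by spinors for boundaries with special structure \cite{ChS,CW}.

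The proof compares $M$ with a negatively curved cone $X$ whose end is $\hg$. A map $b\colon M\to X$ determines a Schr\"odinger operator on $M$ for each $p\in X$, and a degree argument shows that its lowest eigenvalue is nonpositive. We choose $b$ so that $b(y)$ is the barycenter of the points $p$, weighted by the squares of the ground states at $y$. When the ground state energies are added up, the leading terms cancel by the Cram\'er--Rao inequality. What remains compares the scalar curvature of $M$ with the curvature of $X$, and in a semiclassical limit it becomes a volume inequality. The use of barycenters goes back to Besson, Courtois and Gallot \cite{BCG}, and the self-consistency condition resembles Donaldson's balanced condition \cite{Do}.

The paper is organized as follows. Section~\ref{s:cone} constructs the cone and reduces Theorem~\ref{A} to a volume comparison. Section~\ref{s:spec} proves the eigenvalue bound, Section~\ref{s:bar} constructs $b$, and Section~\ref{s:lim} takes the limit. Theorems~\ref{B} and~\ref{C} are proved in Section~\ref{s:appl}. The estimates for two auxiliary vector fields are in Appendix~\ref{app}.

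\section{Reference ends and the comparison cone}\label{s:cone}

\subsection{Reference ends}
Put $x=e^{-r}$. Truncate the Fefferman--Graham expansion \cite{FG} of $\gamma$ after order $x^{n-1}$, setting the free coefficient to zero and keeping the logarithmic term if $n$ is odd. The result has $|E|=O(x^{n-1/2})$, so it is a reference end.

Let $n$ be even and let $g$ be APE with conformal infinity $[\gamma]$. In normal form, $k$ is tangential, $|k|=O(x^{n-1})$ and $\tr k=O(x^n)$; see \cite{BMW2}. The surface integral in Definition~\ref{def} then tends to zero, and $\mathfrak m(g)-2(n-1)\RenV(g)$ depends only on $\gamma$.

\subsection{The cone}
Choose $\lambda$ so that $(\Sigma,\lambda^2\gamma)$ has sectional curvature at most $1$ and injectivity radius greater than $\pi$. On $(0,\infty)\times\Sigma$ take the metric $dr^2+\sinh^2r\,\gamma_r$. Here $\gamma_r=\lambda^2\gamma$ for $r\le L$, the metric equals $\hg$ for $r\ge2L$, and in between $\gamma_r$ is interpolated with a cutoff function of $r/L$. For large $L$ the sectional curvature is at most $-1/2$.

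Let $X$ be the completion, obtained by adding a tip $o$ at $r=0$. By Berestovskii's theorem and the Cartan--Hadamard theorem \cite[II.3.14, II.4.1]{BH}, $X$ is a CAT$(-1/2)$ space. The function $r=d(o,\cdot)$ is convex. Fix $r_0\ge 2L+3$ so large that $|E|$ is small on $\{r\ge r_0-3\}$.

For $p\neq o$ let $\log_p\colon X\to T_pX$ be the initial velocity of the segment from $p$, parametrized on $[0,1]$. This map is $1$-Lipschitz. A segment passes through $o$ exactly when the $\Sigma$-coordinates of its ends are at distance at least $\pi$ for $\lambda^2\gamma$. Hence $d^2$ is smooth near a pair of points of $X\setminus\{o\}$ unless that distance equals $\pi$. When one point is fixed, this exception is a null set. Moreover $d(\cdot,p)^2$ is locally $C^{1,1}$ on $X\setminus\{o\}$, locally uniformly in $p$. Indeed it is convex, and $d(\cdot,q)+d(q,p)$ is an upper barrier for $d(\cdot,p)$ when $q$ is a nearby point of the segment.

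For $v\in T_pX$ put $\mathcal R_v=-\Rm(\cdot,v)v\geq0$. Let $\cG_p$ be the symmetric bilinear form on symmetric endomorphisms of $T_pX$ with $\cG_p(A,v\otimes v)=\tr(A\mathcal R_v)$, and write $\cG_p(A)=\cG_p(A,A)$.

\begin{Lemma}\label{amgm}
If $r(p)\ge r_0$ and $A\ge0$, then $\cG_p(A)\ge n(n-1)(1-C_n|E(p)|)(\det A)^{2/n}$.
\end{Lemma}

\begin{proof}
In an eigenbasis of $A$ we have $\cG_p(A)=\sum_{i\ne j}|K_{ij}|a_ia_j$, where the $K_{ij}$ are sectional curvatures. The numbers $k_{ij}=|K_{ij}|+(E_{ii}+E_{jj}-2|E|)/(n-2)$ satisfy $0<k_{ij}\le|K_{ij}|$. The sum $\sum_{j\neq i}k_{ij}$ equals $n-1+(\tr E-2(n-1)|E|)/(n-2)$ for every $i$. Apply the weighted arithmetic-geometric mean inequality.
\end{proof}

\subsection{Reduction to a volume comparison}

\begin{Proposition}\label{main}
Let $(M,g)$ be connected and oriented, and isometric outside a compact set to $\{r>r_1-1\}\subset X$, where $r_1\geq r_0+1$. Then
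\[
\lim_{s\to\infty}\Big(\int_{M_s}e^{-S/2(n-1)}\,dV-\Vol_X\{r_0\le r\le s\}\Big)\ge-C_0\int_{\{r\ge r_0\}\subset X}|E|\,dV,
\]
where $C_0$ depends only on $X$.
\end{Proposition}

The limit exists because $S$ is integrable on the end. The point is that the right side does not depend on $r_1$.

\begin{proof}[Proof of Theorem~\ref{A}, assuming Proposition~\ref{main}]
The manifold $\Sigma$ has finitely many double covers, so we may pass to the orientation cover and assume that $M$ is oriented. Let $g_s=\hg+\chi(r-s)k$, where $\chi=1$ near $(-\infty,0]$ and $\chi=0$ near $[1,\infty)$. Let $\mathfrak b(s)$ be the surface integral in Definition~\ref{def}. The linearized scalar curvature at $\hg$ is $k\mapsto\dv(\dv k-d\tr k)+(n-1)\tr k-\langle E,k\rangle$. Since $2\delta>n-1$ and $E(\hg)\in L^1$, integration over the shell gives, as in \cite{DKM,Mc},
\[
\int_{s\le r\le s+1}\big(e^{-S(g_s)/2(n-1)}dV_{g_s}-dV_{\hg}\big)=\frac{\mathfrak b(s)}{2(n-1)}+o(1).
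\]
Apply Proposition~\ref{main} to $g_s$. The region $r\ge s+1$ contributes $o(1)$, and on $M_s$ we use $-S\le S_-$. Now let $s\to\infty$.
\end{proof}

\section{A spectral inequality}\label{s:spec}

We use the following weak form of Gromov's cube inequality \cite[Section 3.8]{Gr}. For proofs in all dimensions without a spin assumption, see \cite{BZ,Bi}.

\begin{Theorem}\label{cube}
For each $\ell$ there is $L_\ell<\infty$ with the following property. If an oriented $\ell$-manifold with $R\ge1$ has a proper smooth map of nonzero degree to $(-L,L)^\ell$ whose components are $1$-Lipschitz, then $L\le L_\ell$.
\end{Theorem}

Let $\|\cdot\|$ denote the trace norm, which is the sum of the singular values.

\begin{Proposition}\label{spec}
Let $(M^n,g)$ be oriented, and let $\Phi\colon M\to\R^n$ be proper, locally Lipschitz and of nonzero degree, with $|d\Phi|\le C(1+|\Phi|)$. Then the infimum of
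\[
\int_M|\nabla f|^2+\big(\tfrac14R+|\Phi|^2-\|d\Phi\|\big)f^2
\]
over compactly supported $f$ with $\int f^2=1$ is at most $0$.
\end{Proposition}

On spin manifolds this is the usual estimate for a Callias operator; compare \cite{CZ}. Our proof uses the Schoen--Yau identity for Jang graphs \cite{SY}. The scheme of taking one graph and one warped circle for each coordinate, so that the inverse metrics telescope, appears in \cite{OAI}.

\begin{Lemma}\label{graph}
Let $(W,G)$ be closed, $h\in C^\infty(W)$ and $0<\varepsilon\le1$. There is a unique smooth solution of
\[
\dv\mathsf v=h+\varepsilon u,\qquad \mathsf v=\Theta\nabla u,\qquad\Theta=(1+|du|^2)^{-1/2}.
\]
The metric $G'=G+du^2+\Theta^2d\theta^2$ on $W\times S^1$ satisfies
\[
R(G')\ge R(G)+(h+\varepsilon u)^2+2\mathsf v(h).
\]
If $\varrho$ is small and $\pm h\ge K$ on $B(y,\varrho)$, then $\pm\varepsilon u(y)\le C(G,\varrho)-K$.
\end{Lemma}

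\begin{proof}
Let $\nu$ and $\mathrm{II}$ be the normal and second fundamental form of the graph of $u$ in $W\times\R$, and put $\tilde h=h+\varepsilon u$. The Jacobi equation for vertical translation and the Gauss equation read
\[
\Theta^{-1}\Delta\Theta=-|\mathrm{II}|^2-\Rc(\nu,\nu)-\mathsf v(\tilde h),\qquad
R_{\rm graph}=R-2\Rc(\nu,\nu)+\tilde h^2-|\mathrm{II}|^2 .
\]
The maximum principle gives uniqueness and $\varepsilon|u|\le\sup|h|$. At a minimum of $\Theta$ the Jacobi equation bounds $\varepsilon\mathsf v(u)=\varepsilon\Theta|du|^2$, and hence $|du|$. Existence follows by the continuity method. The curvature inequality follows from $R(G')=R_{\rm graph}-2\Delta\Theta/\Theta$ and $\mathsf v(u)\ge0$.

Finally, $u+(\varrho^2-d(y,\cdot)^2)^{1/2}$ attains its maximum over the closed ball at an interior point $y'$. There $\dv\mathsf v\le C(G,\varrho)$, and $u(y)\le u(y')$. The other sign is symmetric.
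\end{proof}

\begin{proof}[Proof of Proposition~\ref{spec}]
Suppose that the infimum is at least $\delta>0$. Let $\Lambda\ge1$ be large and $\Omega=\{|\Phi|_\infty\le3\Lambda\}$. Then $|d\Phi|\le L:=C'\Lambda$ near $\Omega$. The solution of
\begin{equation}\label{ric}
\phi'=(\delta/n+\Lambda|\phi|+\phi^2)/4L,\qquad\phi(\Lambda)=0,
\end{equation}
blows up within a distance $O(\log\Lambda)$, which is less than $\Lambda$. So for any $K>0$ there is a smooth odd nondecreasing function $\phi_K$ which vanishes on $[-\Lambda,\Lambda]$, equals $K$ on $[2\Lambda,\infty)$, and has derivative at most the right side of \eqref{ric}.

Dirichlet eigenvalues on a compact domain are continuous under bounded almost everywhere convergence of the potential. We may therefore assume that $\Phi$ is smooth near $\Omega$. A first eigenfunction on a larger domain gives a smooth $\psi>0$ with $R-4\Delta\psi/\psi+4|\Phi|^2-4\|d\Phi\|\ge3\delta$ on $\Omega$. For large $m$ the metric $G_0=g+\psi^{4/m}g_{T^m}$ then satisfies
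\[
R(G_0)+4|\Phi|^2-4\|d\Phi\|\ge2\delta\quad\text{over }\Omega .
\]
Embed a neighborhood of $\Omega$ in a closed manifold, and extend $g$, $\psi$ and $\Phi$ smoothly.

Fix $\varepsilon$. For $i=1,\dots,n$ apply Lemma~\ref{graph} to $G_{i-1}$ with $h_i=2\Phi^i+\phi_{K_i}(\Phi^i)$, obtaining $u_i$, $\mathsf v_i$ and $G_i$. By uniqueness all of these are invariant under the torus factors. Choose $K_i$, after $G_{i-1}$, so that $\mp\varepsilon u_i\ge1$ on the faces $\{\Phi^i=\pm3\Lambda\}$ of $\Omega$.

The metrics $g_i=g_{i-1}+du_i^2$ on the base satisfy $g_i^{-1}=g_{i-1}^{-1}-\mathsf v_i\otimes\mathsf v_i$. Thus $\sum\mathsf v_i\otimes\mathsf v_i\le g^{-1}$, and consequently $\sum\mathsf v_i(\Phi^i)\ge-\|d\Phi\|$. Put $\sigma=\min(1/2,\delta/24n\Lambda)$. At points of $\Omega$ where $|\varepsilon u_i|\le\sigma$, the bound on $\phi_{K_i}'$ gives
\[
(h_i+\varepsilon u_i)^2+2\mathsf v_i(h_i)\ge4(\Phi^i)^2+4\mathsf v_i(\Phi^i)-\delta/n .
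\]
Hence $R(G_n)\ge\delta$ over $\Omega'=\{y\in\Omega:\max_i|u_i(y)|<\sigma/\varepsilon\}$.

By the condition on the faces, $(u_1,\dots,u_n)$ maps $\Omega'$ properly to $(-\sigma/\varepsilon,\sigma/\varepsilon)^n$ with degree $\pm\deg\Phi$. Each $u_i$ is $1$-Lipschitz for $G_n$. Unroll the torus $T^{m+n}$ and add small multiples of its coordinates to this map. For small $\varepsilon$ this contradicts Theorem~\ref{cube} in dimension $2n+m$, which does not depend on $\varepsilon$.
\end{proof}

\section{Barycenters of ground states}\label{s:bar}

We now begin the proof of Proposition~\ref{main}. Points of $M$ are denoted by $y$, and points of $X$ by $z$, $p$, $q$. Let $\iota\colon M\to X$ be the Lipschitz map which is the identity on $\{r\ge r_1\}$, stretches $[r_1-1,r_1]$ linearly onto $[0,r_1]$, and sends the rest of $M$ to $o$.

\subsection{Two auxiliary vector fields}
We need a weight which makes the volume of the end finite, and a weak force which ties our map to $\iota$. Let $1\gg\beta\gg\epsilon>0$ be constants depending only on $X$, and let $\eta>0$ be small. Put
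\[
r_2=\eta^{-1/2},\qquad P=\{r_0\le r\le r_2\}\subset X,\qquad M'=M_{r_2+1}.
\]
Let $\kappa=\eta e^{\epsilon\tilde r}$ on $M$. Here $\tilde r$ is constant on $M_{r_1+1}$, equals $r$ for $r\ge r_1+2$, and satisfies $0\le \partial_r\tilde r\le1$.

Let $\chi(r)$ increase from $0$ at $r_1+1$ to $1$ at $r_1+2$. Define $U(r)$ by $U=0$ for $r\le r_1+1$ and $U'=2n\chi\,\epsilon\kappa/(1+\epsilon\kappa)$. We regard $U$ as a function on both $M$ and $X$; on $X$ it is convex. Put $w=e^{-2U}$ and $a=\nabla U$. Since $U'\ge n$ beyond a radius of order $\log(1/\eta)$,
\begin{equation}\label{weight}
w\to1\ \text{locally uniformly},\qquad\int_{r>r_2}w\,dV\to0\qquad(\eta\to0).
\end{equation}

Let $\chi_0$ be a cutoff equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. Let $\chi_1$ be a cutoff on $M$ supported in $\{r_1\le r\le r_2+3\}$ and equal to $1$ on $\{r_1+1\le r\le r_2+2\}$. Write $d=d(\iota(y),z)$. For $y$ in the end, let $v=\log_yz$, and let $\Pi$ be parallel transport from $y$ to $z$ when $d\le1$. Set
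\begin{align*}
Y(y,z)&=\kappa(y)\Big(1+\beta-\beta\frac{\tanh d}{d}\Big)\log_z\iota(y)+J(y,z)\in T_zX,\\
J(y,z)&=\chi_0(d)\,\Pi\big(a-\tfrac12\Rm(a,v)v\big),\\
Z(y,z)&=\chi_1(y)\big(a(y)-\kappa(y)v\big)\in T_yM .
\end{align*}
Note that $Z$ is $\kappa(y)$-Lipschitz in $z$. For $p\in P$, the map $Y(\cdot,p)$ is properly homotopic to $\log_p\circ\,\iota$, so it has degree $\pm1$. Near infinity $|Y(\cdot,p)|$ is comparable to $\kappa r$.

The barycenter of a measure $\mu$ on $P$ is the minimizer of $\int d(\cdot,p)^2d\mu$; see \cite{St} for its basic properties. The next lemma is proved in Appendix~\ref{app}.

\begin{Lemma}\label{fields}
\textup{(a)} If a probability measure $\mu$ on $P$ has barycenter $b$, then
\[
\int\langle\log_pb,Y(y,p)\rangle\,d\mu(p)\ge\kappa(y)\int d(b,p)^2\,d\mu(p).
\]
\textup{(b)} There is a continuous function $\cY$ on $M\times P$, of size $O(\kappa r)$ at infinity, such that for each $p$ and almost every $y$ we have $\|\partial_yY\|\le\cY$ and
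\[
|Y|^2-\cY-|Z|^2+\dv_yZ\ge
\begin{cases}-(n-1)\big(U(p)-U(y)\big)-e(y),&y\in M',\\ n^2,&y\notin M'.\end{cases}
\]
Here $e\geq 0$ is continuous and $e\le C|E|\,1_{\{r\ge r_1\}}+C_M\,\eta^{1/2}\,1_{M_{r_1+3}}$. The constant $C$ depends only on $X$, and $C_M$ is independent of $\eta$.
\end{Lemma}

From here until the last paragraph of Section~\ref{s:lim}, $\eta$ is fixed. Constants may depend on $M$ and $\eta$, but not on the large parameter $\tau$ introduced next.

\subsection{The fixed point}
Let $\tau\ge1$ and $N=M_s$, where $s\geq r_2+4$ and $\Lambda$ are chosen below. Let $\mathcal K$ be the set of positive functions $F_p(y)$ on $P\times N$ such that $F$ and $\nabla_yF$ are continuous and
\[
\int_NF_p\,dV=w(p),\qquad|\xi_p|\le\Lambda,\quad\text{where }\xi_p=\tfrac12\nabla_y\log F_p .
\]
This set is closed and convex. For $F\in\mathcal K$ put $\rho(y)=\int_PF_p(y)\,dp$. Let $\EE$ denote the average over $p$ for the probability measure $\mu_y=F_p(y)\,dp/\rho(y)$. Let $b(y)$ be the barycenter of $\mu_y$, and set
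\[
\var=\EE\,d(b,p)^2,\qquad\cI=2\big(\EE|\xi-\EE\xi|^2\big)^{1/2}\var^{1/2}.
\]
The map $b$ is Lipschitz and takes values in $\{r\le r_2\}$.

Where $b\ne o$ we have $\EE\log_bp=0$. Let $H_p\ge I$ be the Hessian of $\frac12d(\cdot,p)^2$ at $b$, and $H=\EE H_p$. By dominated convergence, $H$ depends continuously on the point and on $F$. The implicit function theorem shows that $b$ is $C^1$ on $\{b\neq o\}$, with
\begin{equation}\label{db}
H\,db=2\,\EE[\log_bp\otimes\xi_p].
\end{equation}
Write $db=BO$, where $O\colon T_yM\to T_bX$ is an isometry and $B\ge0$. Then \eqref{db} gives the Cram\'er--Rao inequality
\begin{equation}\label{CR}
\|db\|\le\tr(HB)=2\,\EE\langle\xi_p,O^T\log_bp\rangle\le\cI .
\end{equation}

For $p\in P$ define
\[
\Phi_p=\tau\log_pb+Y(\cdot,p)\colon N\to T_pX .
\]
To bound its differential, let $\chi_2$ be a cutoff on $X$ equal to $0$ for $r\le r_0-2$ and to $1$ for $r\ge r_0-1$. Where $\chi_2(b)>0$, let $L_p$ be the differential of $\log_p$ at $b$, and put
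\[
A_p=I-\tfrac12\chi_0(d(b,p))(I-L_p^TL_p)\le I .
\]
Evaluating on an eigenbasis of $B$ shows that $\|d(\log_pb)\|\le\tr(A_pB)$ there. By \eqref{CR}, $\|d(\log_pb)\|\le\cI$ almost everywhere, since the left side vanishes almost everywhere on $\{b=o\}$. So the continuous potential
\begin{equation}\label{V}
V_p=\tfrac14R+|\Phi_p|^2-\cY-\tau\chi_2(b)\tr(A_pB)-\tau(1-\chi_2(b))\,\cI
\end{equation}
is at most $\frac14R+|\Phi_p|^2-\|d\Phi_p\|$ almost everywhere.

\begin{Lemma}\label{fixed}
For each $\tau$ one can choose $s$, $\Lambda$ and $F\in\mathcal K$ so that, for every $p\in P$, the function $f_p=\sqrt{F_p}$ is a first Neumann eigenfunction of $-\Delta+V_p$ on $N$, with eigenvalue $\lambda_p\le0$.
\end{Lemma}

\begin{proof}
Given $F\in\mathcal K$, let $F'_p$ be the square of the positive Neumann ground state of $-\Delta+V_p$, normalized by $\int F_p'=w(p)$. Put $Q=s\kappa(s)$ and take $s$ so large that $Q\ge\tau$. Then $|V_p|\le C(Q^2+\tau\Lambda)$. The manifolds $M_s$ have uniformly bounded geometry. The Harnack inequality and $W^{2,q}$ estimates on balls of radius $(1+\sup|V_p|)^{-1/2}$ therefore give
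\[
|\nabla\log F'_p|\le C\big(Q+\sqrt{\tau\Lambda}\big).
\]
So $F'\in\mathcal K$ if $\Lambda=C_1Q$, with $C_1$ large and independent of $s$ and $\tau$.

The map $F\mapsto F'$ is continuous, because $b$ and $\cI$ depend continuously on $F$, as does $B$ on the support of $\chi_2(b)$. The potentials are bounded and equicontinuous in $p$, uniformly on $\mathcal K$. The ground states are therefore bounded in $C^{1,1/2}(N)$ and equicontinuous in $p$ with values in $C^1(N)$. Schauder's theorem gives a fixed point.

Extend $b$ to $M$ by making it independent of $r$ for $r\ge s$. Then $\Phi_p$ is defined on $M$ and satisfies the hypotheses of Proposition~\ref{spec}. If $s$ is large compared with $\tau$, then outside $N$
\[
\tfrac14R+|\Phi_p|^2-\|d\Phi_p\|\ge c\kappa^2r^2-C(\tau Q+\kappa r)\ge1 .
\]
If $\lambda_p>0$, the infimum in Proposition~\ref{spec} would be at least $\min(\lambda_p,1)$. Hence $\lambda_p\le0$.
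\end{proof}

\subsection{Adding the ground state energies}
For this fixed point define the nonnegative functions
\begin{align*}
\Gamma&=\tau\chi_2(b)\,\EE\tr\big((H_p-A_p)B\big),\\
\cD&=\EE|\xi|^2+\tau^2\var-\tau\chi_2(b)\tr(HB)-\tau(1-\chi_2(b))\,\cI .
\end{align*}
The term $\Gamma$ records the curvature of $X$. The term $\cD$ is the defect in the Cram\'er--Rao inequality, since by \eqref{CR}
\begin{equation}\label{D}
\cD=\chi_2\,\EE|\xi-\tau O^T\log_bp|^2+(1-\chi_2)\Big(|\EE\xi|^2+\big((\EE|\xi-\EE\xi|^2)^{1/2}-\tau\var^{1/2}\big)^2\Big).
\end{equation}
As $\EE\xi=\nabla\log\sqrt\rho$, it follows that
\begin{equation}\label{D2}
|\nabla\sqrt\rho|^2\le\rho\cD,\qquad\EE|\xi|^2\le2\cD+2\tau^2\var .
\end{equation}

\begin{Proposition}\label{energy}
There is $C$ independent of $\tau$ such that
\begin{equation}\label{apriori}
\int_N\rho\,\big(\cD+\tau\var+\Gamma+\EE|\lambda_p|\big)\,dV\le C .
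\end{equation}
Moreover
\begin{equation}\label{sharp}
\int_N\rho\,\Big(\Gamma+\tfrac14R+\EE\big[|Y|^2-\cY-|Z|^2+\dv_yZ\big]\Big)\,dV\le0 .
\end{equation}
\end{Proposition}

\begin{proof}
Integrate the eigenvalue identities over $P$. By Lemma~\ref{fields}(a), $\EE|\Phi_p|^2\ge\tau^2\var+2\tau\kappa\var+\EE|Y|^2$. Hence
\begin{equation}\label{sum}
\int_N\rho\,\Big(\cD+2\tau\kappa\var+\Gamma+\tfrac14R+\EE\big[|Y|^2-\cY\big]\Big)\le\int_P\lambda_pw\,dp=-\int_N\rho\,\EE|\lambda_p| .
\end{equation}
Now $\kappa\ge\eta$, the function $\frac14R+|Y|^2-\cY$ is bounded below on $M\times P$, and $\int\rho=\int_Pw$. This proves \eqref{apriori}.

For \eqref{sharp} we claim that
\begin{equation}\label{calib}
\cD+2\tau\kappa\var\ge-2\,\EE\langle\xi,Z\rangle-\EE|Z|^2 .
\end{equation}
It suffices to check this with $\chi_2$ replaced by $1$ and by $0$. In the first case, expand $\EE|\xi+Z-\tau O^T\log_bp|^2\ge0$, and use \eqref{CR} together with
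\[
|\EE\langle Z(y,p),O^T\log_bp\rangle|=|\EE\langle Z(y,p)-Z(y,b),O^T\log_bp\rangle|\le\kappa\var .
\]
In the second case, $(\EE|\xi-\EE\xi|^2)^{1/2}\le(\EE|\xi+Z|^2)^{1/2}+\kappa\var^{1/2}$. Therefore $\tau\cI\le\EE|\xi+Z|^2+\tau^2\var+2\tau\kappa\var$, which is \eqref{calib}.

Finally $2F_p\xi_p=\nabla F_p$, and $Z$ is Lipschitz in $y$ and vanishes near $\partial N$. Insert \eqref{calib} in \eqref{sum} and integrate by parts.
\end{proof}

\section{The semiclassical limit}\label{s:lim}

Suppose for a moment that $b$ converged smoothly as $\tau\to\infty$. Then $4\Gamma$ would tend to $\cG(B)$, and $b$ would carry $\rho\,dV$ to $w\,dp$, so that $\det B\ge\rho/w$. Lemma~\ref{amgm} would then bound $\Gamma$ from below in terms of $\rho$. We have no such convergence, but the conclusion survives on average.

Let $\omega>0$ be a continuous function on $M'$, and set
\[
\cQ(y,p)=n(n-1)+2(n-1)\Big(1+\log\frac{\omega(y)}{w(p)}\Big)-C_n'|E(p)| .
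\]
Use $t\ge1+\log t$ twice. For a suitable dimensional constant $C'_n$ and all $\rho>0$, this gives
\begin{equation}\label{young}
n(n-1)(1-C_n|E(p)|)\,\rho\,\big(\rho/w(p)\big)^{2/n}\ge\rho\,\cQ(y,p)-2(n-1)\omega(y).
\end{equation}
Put $\mathfrak f=4\rho\Gamma-\rho\,\EE\cQ+2(n-1)\omega$.

\begin{Proposition}\label{limit}
We have $\liminf_{\tau\to\infty}\int_{M'}\mathfrak f\,dV\ge0$.
\end{Proposition}

Call a ball in $M'$ \emph{$L$-good} if the mean of $\rho$ over it lies in $[1/L,L]$ and the mean of the integrand in \eqref{apriori} is at most $L$.

\begin{Lemma}\label{ball}
Given $L$ and $\delta>0$, there is an integer $j$ such that, for all large $\tau$, the mean of $\mathfrak f$ over every $L$-good ball of radius $j\tau^{-1/2}$ is at least $-\delta$.
\end{Lemma}

\begin{proof}[Proof of Proposition~\ref{limit}, assuming Lemma~\ref{ball}]
By \eqref{D2} and \eqref{apriori}, $\sqrt\rho$ is bounded in $H^1(M')$, so $\rho$ is bounded in $L^{n/(n-2)}(M')$. Also $\mathfrak f\ge-C\rho$, and $\mathfrak f$ is bounded in $L^1(M')$. By Fubini's theorem, $\int_{M'}\mathfrak f$ is at least the integral of the means of $\mathfrak f$ over the balls of radius $j\tau^{-1/2}$ contained in $M'$, up to $o(1)$.

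The good balls contribute at least $-\delta\Vol M'$. The balls on which $\rho$ has mean less than $1/L$ contribute at least $-C/L$. The centers of the remaining balls fill a volume at most $C/L$, so by H\"older's inequality they contribute at least $-CL^{-2/n}$. Let $\tau\to\infty$, then $\delta\to0$, then $L\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{ball}]
If the lemma fails, then for each $j$ there is a sequence $\tau\to\infty$ of good balls on which $\mathfrak f$ has mean less than $-\delta$. We fix $j$ in Steps 1--4, and pass to subsequences freely.

\smallskip\noindent\emph{Step 1: rescaling.}
Let $\bar\rho$ be the mean of $\rho$ over the ball. Multiply the metrics of $M$ and $X$ by $\tau$ and divide $F$ by $\bar\rho\tau^{n/2}$. We keep the notation for the rescaled $F$, $f$, $\rho$, $\xi$, $d$, $\log$ and $\var$. The quantities $B$ and $\cI$ are unchanged, and we do not rescale $\Gamma$, $V_p$ or $\lambda_p$. The ball converges to the Euclidean ball $\BB$ of radius $j$, and
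\begin{equation}\label{marg}
\int_\BB F_p\,dy\le w(p)/\bar\rho .
\end{equation}
By goodness and \eqref{D2}, $\sqrt\rho\to1$ in $H^1(\BB)$, the mean of $\rho\var$ is at most $L^2$, and
\begin{equation}\label{bounded}
\int_\BB\rho\,\big(\EE|\xi|^2+\var+\cI\big)\le C .
\end{equation}
Where $\chi_2(b)<1$ we have $\var\ge\tau$, so the measure of this set tends to zero. Put $t_p=\chi_2(b)\tr((I-A_p)B)$. Then $0\le t_p\le\cI$ and $\EE t_p\le\Gamma/\tau$. Using \eqref{D} we obtain
\begin{equation}\label{small}
\int_{\{\chi_2(b)=1\}}\rho\,\EE|\xi-O^T\log_bp|^2\to0,\qquad\int_\BB\rho\,\EE\big(t_p+|\lambda_p|/\tau\big)\to0 .
\end{equation}

We next center the picture in $X$. Let $\varphi=\min(4\rho,1)$. Then $\varphi\to1$ in $W^{1,1}$, and $\int\varphi|db|\le C$ by \eqref{CR}. Choose $K\to\infty$ so slowly that $K\|\nabla\varphi\|_{L^1}\to0$. A Lipschitz function $u$ on $\BB$ that vanishes at $y'$ satisfies $\int|u|\le C\int|\nabla u|\,|y-y'|^{1-n}dy$. Apply this to $u=\varphi\min(d(b,b(y')),K)$ and average over $y'$. We find a point $y'$ with
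\[
\int_\BB\varphi\min\big(d(b,b(y')),K\big)\le C .
\]
By \eqref{bounded}, the rescaled distance from $b(y')$ to $P$ is bounded. We take normal coordinates at $b(y')$. In the original metrics, $b(y')$ tends to a point $p_j\in P$, the center of the ball tends to a point $y_j$, and $\bar\rho\to\rho_j$.

For $\zeta\in C_c^\infty(\R^n)$ the functions $\varphi\,\zeta(b)$ are bounded in $W^{1,1}$. So $b$ converges almost everywhere to a map in $L^1(\BB,\R^n)$. For $\zeta\ge0$ the functions $(\int\zeta F_p\,dp)^{1/2}$ are bounded in $H^1$. So $\mu_y$ converges for almost every $y$. By \eqref{bounded}, the limit is a probability measure whose mean is the limit of $b(y)$. We denote these limits again by $b$ and $\mu_y$.

Let $\overline O$ be a weak-$*$ limit of $O$, which we set equal to zero on the vanishing set where $\chi_2(b)<1$ or $b$ leaves the chart. Then \eqref{bounded} and \eqref{small} give, in distributions,
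\begin{equation}\label{mueq}
\nabla_y\mu_y=2\,\overline O^T(p-b)\,\mu_y .
\end{equation}
By \eqref{marg}, the measure $m=\int_\BB\mu_y\,dy$ has density at most $w(p_j)/\rho_j$. In particular its support has positive Lebesgue measure.

\smallskip\noindent\emph{Step 2: limits of individual ground states.}
Take an open ball in $\R^n$ which meets the support of $m$. By \eqref{marg}--\eqref{small} and Chebyshev's inequality, we can choose a convergent sequence of points $p$ in it along which
\[
c\le\int_\BB f_p^2,\qquad\int_\BB|\nabla f_p|^2+\big(1+d(b,p)^2+\cI\big)f_p^2\le C,
\]
while $\int|\nabla f_p-O^T(\log_bp)f_p|$, $\int t_pf_p^2$ and $\lambda_p/\tau$ tend to zero. A diagonal argument gives a countable set $\mathcal P\subset\R^n$ whose closure contains the support of $m$. For each $p\in\mathcal P$ it gives a nonzero limit $f_p\in H^1(\BB)$ with
\begin{equation}\label{feq}
\nabla f_p=\overline O^T(p-b)f_p .
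\end{equation}
Since $b\in L^1$, the gradients of $\log(f_p+s)$ are bounded in $L^1$ as $s\to0$. Hence $f_p>0$ almost everywhere and $\log f_p\in W^{1,1}$.

Now we use the eigenvalue equations. By \eqref{V}, up to terms independent of $p$,
\[
V_p/\tau=d(b,p)^2+t_p+O\big(\tau^{-1/2}(1+d(b,p))\big).
\]
We have $\int t_pf_pf_q\le(\int t_pf_p^2)^{1/2}(\int\cI f_q^2)^{1/2}\to0$ and $|d(b,p)^2-d(b,q)^2|\le d(p,q)(d(b,p)+d(b,q))$. The Wronskian identity for two ground states therefore passes to the limit. For $p,q\in\mathcal P$ it gives
\begin{equation}\label{wronsk}
\dv(f_q\nabla f_p-f_p\nabla f_q)=\big(|p-b|^2-|q-b|^2\big)f_pf_q .
\end{equation}

\smallskip\noindent\emph{Step 3: the limit is an exponential family.}
Translate so that $0\in\mathcal P$. By \eqref{feq}, $\nabla\log(f_p/f_0)=\overline O^Tp$. The set $\mathcal P$ spans $\R^n$, so $\overline O=d\theta$ for a Lipschitz map $\theta\colon\BB\to\R^n$, and $f_p$ is a constant multiple of $e^{p\cdot\theta}f_0$. In the same way \eqref{mueq} gives
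\[
\mu_y=f_0(y)^2e^{2p\cdot\theta(y)}\nu(dp)
\]
for a fixed measure $\nu$. Since $\mu_y$ has mass one, $f_0$ is bounded.

Put $q=0$ in \eqref{wronsk} and divide by $e^{p\cdot\theta}$:
\[
\dv(f_0^2\,\overline O^Tp)+f_0^2|\overline O^Tp|^2=(|p|^2-2p\cdot b)f_0^2 .
\]
This is a polynomial identity in $p$, valid on a set whose closure has positive measure. So it holds for all $p$. The quadratic terms show that $\overline O$ is orthogonal. The linear terms give $\dv(f_0^2\nabla\theta)=-2bf_0^2$, while \eqref{feq} gives $\langle\nabla f_0^2,\nabla\theta\rangle=-2bf_0^2$. Test the first of these equations against $\zeta/(s+f_0^2)$ and let $s\to0$. The result is $\Delta\theta=0$.

A harmonic function whose gradient has constant length is affine. After a rigid motion we may thus assume $\theta(y)=y$. Then
\[
\psi_j(y)=\tfrac12\log\int e^{2p\cdot y}\,d\nu(p)
\]
is smooth and convex in $\BB$. Its gradient is $b$, and its Hessian is $2\mathsf C$, where $\mathsf C(y)$ is the covariance of $\mu_y$. By Fatou's lemma the mean of $\tr\mathsf C$ over $\BB$ is at most $L^2$.

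\smallskip\noindent\emph{Step 4: the curvature term.}
Return to the sequence. In the original metric of $X$, with $v=\log_bp$ small,
\[
H_p=I+\tfrac13\mathcal R_v+O(|v|^3),\qquad A_p=I-\tfrac16\mathcal R_v+O(|v|^3).
\]
For all $p$ we have $H_p-A_p\ge0$ and $|H_p-I|\le C|v|$, provided $\chi_2(b)>0$. Thus $H\to I$ in measure. By \eqref{db} and \eqref{small}, $B-2\,\EE[\log_bp\otimes\log_bp]\to0$ in measure, where $\log$ is now rescaled.

In the definition of $\Gamma$, discard the points $p$ at rescaled distance greater than $K'$ from $b$. Let $\tau\to\infty$ and then $K'\to\infty$. Since $\cG_{p_j}$ is nonnegative on pairs of nonnegative matrices, Fatou's lemma gives
\[
\liminf\int_\BB4\rho\Gamma\ge\int_\BB4\,\cG_{p_j}(\mathsf C)=\int_\BB\cG_{p_j}(D^2\psi_j).
\]
Also $\EE\cQ\to\cQ(y_j,p_j)$ in measure. Our assumption on the balls therefore implies
\begin{equation}\label{contra}
\frac{\rho_j}{|\BB|}\int_\BB\cG_{p_j}(D^2\psi_j)\le\rho_j\cQ(y_j,p_j)-2(n-1)\omega(y_j)-\delta .
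\end{equation}

\smallskip\noindent\emph{Step 5: $j\to\infty$.}
We may assume that $(y_j,p_j,\rho_j)\to(y_*,p_*,\rho_*)$. The convex functions $\tilde\psi_j(y)=j^{-2}\psi_j(jy)$ on the unit ball have Hessians bounded in $L^1$. After subtracting affine functions, they converge locally uniformly to a convex function $\psi$, and their gradients converge almost everywhere.

On this scale the variance of $\mu_y$ has mean at most $L^2/j^2$. So the density bound for $m$ shows that $\nabla\psi$ pushes Lebesgue measure forward to a measure of density at most $w(p_*)/\rho_*$. At a point where $\psi$ is twice differentiable in Alexandrov's sense, we apply this to small balls and obtain
\begin{equation}\label{det}
\det D^2\psi\ge\rho_*/w(p_*).
\end{equation}

The symmetries of the curvature tensor make $\cG$ a null Lagrangian. That is, for smooth $u$ and compactly supported $\zeta$,
\[
\int\zeta\,\cG(D^2u)=\int u\,\cG(D^2\zeta,D^2u).
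\]
The right side is defined for every convex $u$ and is continuous under locally uniform convergence, as for Hessian measures \cite{TW}. Hence $\cG_{p_j}(D^2\tilde\psi_j)\,dy$ converges to a nonnegative measure determined by $\psi$. The same continuity, applied to blow-ups at Alexandrov points, shows that the density of its absolutely continuous part is $\cG_{p_*}(D^2\psi)$.

By Lemma~\ref{amgm} and \eqref{det}, the lower limit of the left side of \eqref{contra} is at least the left side of \eqref{young} at $(p_*,\rho_*)$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{main}]
Take $\omega=w\exp\big((4e-S)/2(n-1)\big)$. Then
\[
\cQ(y,p)=2(n-1)-R(y)+4e(y)+4(n-1)\big(U(p)-U(y)\big)-C'_n|E(p)| .
\]
By Lemma~\ref{fields}(b), four times the integrand of \eqref{sharp} is at least
\[
\mathfrak f+2(n-1)(\rho-\omega)-C_n'\,\rho\,\EE|E(p)|
\]
on $M'$, and at least $2(n-1)\rho$ on $N\setminus M'$. Recall that $\int_NF_p=w(p)\le1$. Letting $\tau\to\infty$ and using Proposition~\ref{limit}, we obtain
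\[
\int_Pw\,dp\le\int_M\omega\,dV+\frac{C'_n}{2(n-1)}\int_P|E|\,dp .
\]

Finally let $\eta\to0$. By the bound on $e$,
\[
\int_M\omega\le\int_Mw\,e^{-S/2(n-1)}+C\int_{r\ge r_1}|E|+o(1),
\]
with $C$ depending only on $X$. By \eqref{weight} we may replace $P$ by $\{r\ge r_0\}$. The ends of $M$ and $X$ are isometric and $S$ is integrable there. So by dominated convergence, $\int_Mw\,e^{-S/2(n-1)}-\int_{\{r\ge r_0\}\subset X}w$ tends to the limit in the statement.
\end{proof}

This completes the proof of Theorem~\ref{A}.

\section{Ricci flow and energy}\label{s:appl}

\begin{proof}[Proof of Theorem~\ref{B}]
By \cite{Ba,BMW1} the metrics $g(t)$ are APE with a fixed conformal infinity, and \eqref{variation} holds. Along the flow,
\[
\partial_tS=\Delta S+2|E|^2-2(n-1)S,\qquad\partial_t\,dV=-S\,dV .
\]
Since $S$ and its derivatives are $O(x^n)$ locally uniformly in time, we can integrate by parts without boundary terms. The maximum principle gives $S_-\le Ce^{-2(n-1)t}$. Also $\frac d{dt}\int S_-\le\int(S_--2(n-1))S_-$, and hence $\int S_-\,dV\le Ce^{-2(n-1)t}$.

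By Theorem~\ref{A}, $\RenV(g(t))$ is therefore bounded below on $[0,T)$. Integrating \eqref{variation} shows that $\int_0^T\!\int|S|<\infty$ and that $\RenV(g(t))$ converges.

Suppose that $T=\infty$ and that $S$ is bounded. Integrate
\[
\frac d{dt}\int_MS\,dV=\int_M\big(2|E|^2-2(n-1)S-S^2\big)\,dV
\]
up to times $t_i\to\infty$ at which $\int|S|\to0$. This gives $\int_0^\infty\!\int|E|^2<\infty$. It follows that $E$ vanishes on any smooth limit of time translates.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
We may assume that $n/2<\delta\le n$. The $\theta\theta$-component of the Einstein equation for the reference end gives $\Delta_{\hg}\widehat V-n\widehat V=O(e^{(1/2-n)r})$. The indicial roots of $\Delta-n$ are $-1$ and $n$. Barriers and Schauder estimates therefore give a solution $V=\widehat V+u$ of $\Delta_gV=nV$, with $u$ and two of its derivatives $O(e^{(1-\delta)r})$. By the maximum principle $V>0$.

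The metric $G=g+V^2d\theta^2$ on $M\times S^1$ has scalar curvature $R-2n\ge-n(n+1)$, and is asymptotic to $\hg+\widehat V^2d\theta^2$. Per unit of $\theta$, and up to $o(1)$, the surface term in $\mathfrak m(G)$ is
\[
\int_{r=s}\big(\widehat V(\dv k-d\tr k)+k(\nabla\widehat V,\cdot)-2\,du\big)(\partial_r)\,dA .
\]
Since $n\int V=\int\Delta V$, the volume term is
\[
\int_{r=s}\big(2\,du-2k(\nabla\widehat V,\cdot)+(\tr k)\,d\widehat V\big)(\partial_r)\,dA,
\]
up to $o(1)$ and a constant depending only on the reference end. Adding the two gives $\mathfrak m(G)=2\pi\,\mathfrak e(g)+\mathrm{const}$. Now apply Theorem~\ref{A} in dimension $n+1$.
\end{proof}

\appendix
\section{Estimates for the auxiliary fields}\label{app}

We prove Lemma~\ref{fields}. Constants $C$ and $c$ depend only on $X$. By construction,
\[
|\nabla\kappa|\le\epsilon\kappa,\qquad\alpha:=|a|+|\nabla a|\le C\min(1,\epsilon\kappa).
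\]
Differentiating parallel transport along a family of geodesics gives, for $d\le1$ and a unit vector $\mathsf e$,
\begin{align}
\Pi^{-1}\nabla^z_{\mathsf e}J&=\tfrac12\big(\Rm(v,\mathsf e)a-\Rm(a,\mathsf e)v-\Rm(a,v)\mathsf e\big)+O(\alpha d^2),\label{Jz}\\
\Pi^{-1}\nabla^y_{\mathsf e}J&=\nabla_{\mathsf e}a+\tfrac12\big(\Rm(v,\mathsf e)a+\Rm(a,\mathsf e)v+\Rm(a,v)\mathsf e\big)+O(\alpha d^2).\label{Jy}
\end{align}
The linear term in \eqref{Jz} is skew-symmetric. The trace of the linear term in \eqref{Jy} is $-\Rc(a,v)$.

\subsection*{Proof of (a)}
We have $Y=-\kappa\nabla_z\Psi(d)+J$, where $\Psi'(d)=d+\beta(d-\tanh d)$. Along a unit speed geodesic in a CAT$(0)$ space,
\[
\Psi(d)''\ge\min(\Psi'',\Psi'/d)\ge1+c\beta\min(d^2,1).
\]
By \eqref{Jz}, $|\langle\nabla_{\mathsf e}J,\mathsf e\rangle|\le C\epsilon\kappa\min(d^2,1)$.

Let $z_p(t)$, $0\le t\le1$, be the segment from $b$ to $p$, and let $k_p(t)=\kappa\frac d{dt}\Psi(d)-\langle\dot z_p,J\rangle$ along it. For $\epsilon\ll\beta$ the two estimates give
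\[
\langle\log_pb,Y(y,p)\rangle=k_p(1)\ge k_p(0+)+\kappa\,d(b,p)^2 .
\]
If $b\ne o$, then $\int k_p(0+)\,d\mu=0$ because $\int\log_bp\,d\mu=0$. If $b=o$, then $J$ vanishes near $b$. The image of $\mu$ under $p\mapsto z_p(t)$ again has barycenter $b$, so Jensen's inequality \cite{St} for the convex function $\Psi(d)$ gives $\int k_p(0+)\,d\mu\ge0$. This proves (a).

\subsection*{Proof of (b) in the interior}
On $M_{r_1+2}$ we have $\kappa+\alpha+U\le C_M\eta$ and $d\le C_M\eta^{-1/2}$. We take $\cY=C_M\eta$ there. All terms on the left of the inequality are $O(\eta^{1/2})$, and $U(p)\ge0$, so the inequality holds. We define $\cY$ on $\{r\ge r_1+1\}$ below, and patch the two definitions with a partition of unity.

\subsection*{Proof of (b) on the end}
Put $z=p$ and $\mathsf m=\min(d,d^2)$. Comparison geometry gives $\Delta_y(d^2/2)\ge n+c_0\mathsf m$. Hence
\begin{equation}\label{divZ}
\dv_y(a-\kappa v)\ge\Delta U-\langle\nabla\kappa,v\rangle+n\kappa+c_0\kappa\mathsf m .
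\end{equation}
We claim that
\begin{equation}\label{cY}
\|\partial_yY\|\le\cY:=\Delta U-\langle\nabla\kappa,v\rangle+n\kappa+(n-1)\langle a,v\rangle+C|E(y)|+\tfrac12c_0\kappa\mathsf m .
\end{equation}

Let $d_0$ be small and suppose first that $d\le d_0$. Write $\Pi^{-1}\partial_yY=D+D'$, where $D=\kappa I+\nabla^2U\ge\kappa I$. We have $\Pi^{-1}\partial_y\log_py=I-\frac16\mathcal R_v+O(d^3)$. Together with \eqref{Jy}, this gives $|D'|\le C\kappa(\epsilon d+d^2)$ and
\[
\tr D'\le-\langle\nabla\kappa,v\rangle-\Rc(a,v)+C(d_0+\beta+\epsilon)\kappa d^2 .
\]
Every matrix $T$ satisfies $2\|T\|\le\tr D+\tr(T^TD^{-1}T)$. Therefore $\|D+D'\|\le\tr D+\tr D'+C|D'|^2/\kappa$. Since $-\Rc(a,v)=(n-1)\langle a,v\rangle-E(a,v)$, the claim follows when $d_0$, $\beta$ and $\epsilon$ are small.

If $d\ge d_0$, then $\|\partial_yY\|\le n\kappa(1+\beta)+C\epsilon\kappa(1+d)$, because $\log_p$ is $1$-Lipschitz. As $\mathsf m\ge d_0d$, the claim holds once $\beta,\epsilon\ll d_0^2$.

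Next we compare lengths. For $d\le\frac12$,
\[
\Pi^{-1}Y=(a-\kappa v)-\kappa\beta(d-\tanh d)\frac vd-\tfrac12\Rm(a,v)v .
\]
The curvature is negative and $|a|\le2n$, so expanding the square gives
\[
|Y|^2-|a-\kappa v|^2\ge-2\kappa\beta(d-\tanh d)|a|\ge-\tfrac12c_0\kappa\mathsf m .
\]
For $d\ge\frac12$ we have $|Y|\ge\kappa d+c\beta\kappa d-C\epsilon\kappa$. As $\epsilon\ll\beta$, this gives
\begin{equation}\label{far}
|Y|^2-|a-\kappa v|^2\ge c\beta\kappa^2d^2 .
\end{equation}

On $\{r_1+1\le r\le r_2+1\}$ we have $Z=a-\kappa v$. Adding these estimates to \eqref{divZ} and \eqref{cY} gives
\[
|Y|^2-\cY-|Z|^2+\dv_yZ\ge-(n-1)\langle a,v\rangle-C|E(y)| .
\]
By convexity of $U$ we have $\langle a,v\rangle\le U(p)-U(y)$, which proves the inequality on $M'$.

Outside $M'$ we have $d\ge1$ and $\kappa\ge\eta\exp(\epsilon\eta^{-1/2})$. There $\cY\le C\kappa d$ and $\dv_yZ\ge-C\kappa d$. By \eqref{far}, the left side is at least $c\beta\kappa^2d^2-C\kappa d$, which exceeds $n^2$ when $\eta$ is small. \qed

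\end{document}
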